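# A short proof of the Gaiotto equivalence for F(4)

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Put $K=\mathbb C((t))$, $O=\mathbb C[[t]]$ and $G=PGL_2\times PSp_6$. Let $U\subset PSp_6$ be the unipotent radical of the stabilizer of an isotropic plane. The corresponding Levi subgroup of $G$ is $L=PGL_2\times(GL_2\times SL_2)/\pm1$. Embed $PGL_2$ diagonally in $L$ and put $H=PGL_2\ltimes U$. Let $\chi^0$ be a nonzero additive character of $H$, and let $\chi=\operatorname{Res}\chi^0\,dt$ on $H(K)$.

The coweight lattice of $G$ is the weight lattice of $F(4)$:
$$X=\{\lambda\in(\tfrac12\mathbb Z)^4:\lambda_1-\lambda_2,\ \lambda_2-\lambda_3\in\mathbb Z\},\qquad(\lambda,\lambda)=\lambda_1^2+\lambda_2^2+\lambda_3^2-3\lambda_4^2 .$$
Let $\mathcal L$ be the determinant line bundle of the virtual representation $\mathfrak{sp}_6-6\,\mathfrak{sl}_2$, whose trace form is $16(\cdot,\cdot)$. This representation is trivial on the diagonal $PGL_2$, so $H(K)$ acts on $\mathcal L$. "Twisted" means twisted by $\mathcal L^{\kappa/16}$, and $q^a=e^{\pi i\kappa a}$. Other normalizations multiply $\kappa$ by a nonzero rational number.

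The *Gaiotto category* $\mathcal C$ is the dg category of locally compact, twisted, $(H(K),\chi)$-equivariant D-modules on $\mathrm{Gr}_G$, with coefficients in super vector spaces. Its objects have finite-dimensional stalks, nonzero on finitely many orbits. Equivalently, one can use $PGL_2(O)\ltimes U(K)$ acting on $\mathrm{Gr}_{PSp_6}$. Let $\mathrm{Rep}$ be the category of finite-dimensional $X$-graded modules over $\mathbf U=U_q(\mathfrak f(4))$.

**Theorem.** *Let $\kappa\in\mathbb C\setminus\mathbb Q$.*

*(a) Fusion makes the heart $\mathcal C^\heartsuit$ braided monoidal, and the zastava functor is a braided monoidal equivalence $F:\mathcal C^\heartsuit\to\mathrm{Rep}$.*

*(b) The functor $D^b(\mathcal C^\heartsuit)\to\mathcal C$ is an equivalence. Hence there is a $t$-exact braided monoidal equivalence $\mathcal C\simeq D^b(\mathrm{Rep})$.*

Restricting to weights in the root lattice gives the statement for the adjoint supergroup.

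**Previous work.** The theorem was conjectured in [BFT2, §3.3]. Finkelberg, Travkin and Yang [FTY] proved the adjoint version for transcendental $\kappa$ and $q$, following [G1, BFT, TY]. I know of no other proof. The recent Iwahori version [TY2] refers to [FTY] for this result. That proof has two hard steps.

1. It identifies a factorization algebra with $\mathbf U^-$ by proving that sub-bottom cohomology vanishes on zastava fibres. This requires dimension estimates, nontriviality of Kummer systems on components, and a case analysis in coordinates.
2. It proves that $\mathcal C$ is rigid, by deforming from $\kappa=0$ over $\mathbb C[[\kappa]]$.

**What is new.** Neither step is needed in that form.

1. Two Euler characteristic computations (§3) show that the character of the unknown Hopf algebra, multiplied by a shifted Weyl denominator, is Weyl invariant. Positivity then forces the algebra to be $\mathbf U^-$ (Proposition 7).
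2. At dominant weights, $F$ preserves stalks and costalks. This gives irreducibility and full faithfulness directly (Propositions 8 and 9). Rigidity becomes a consequence.

The classification of simple modules is also an output of the proof. The argument covers every irrational $\kappa$ and the full lattice $X$.

As in [FTY], I quote the general local–global theorem and the general theory of quantum supergroups and factorizable sheaves. They are stated below as Inputs A–D. No result of [FTY] is used. The construction of $F$ and its cleanness follow [G1, SW]. The use of contraction and of a typical object comes from [BFT].

Throughout, $\mathrm{Hom}$ includes odd maps, and simple objects are counted up to parity.

## 2. Orbits

Let $\varepsilon_1,\varepsilon_2,\varepsilon_3,\delta$ be the coordinate vectors. The simple coroots and roots of $G$ are
$$\gamma_1=\varepsilon_3,\quad\gamma_2=\varepsilon_1-\varepsilon_2,\quad\gamma_3=\delta,\quad\gamma_4=\varepsilon_2-\varepsilon_3,$$
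$$l_1=2\lambda_3,\quad l_2=\lambda_1-\lambda_2,\quad l_3=2\lambda_4,\quad l_4=\lambda_2-\lambda_3 .$$
The first three belong to $L$. Write $X^+$ for the dominant cone, $W$ for the Weyl group, and $s_i$ for the simple reflections. Note that $-1\in W$.

When $i,j,k$ occur together, $\{i,j,k\}=\{1,2,3\}$. The simple roots of $F(4)$ are the odd roots $\alpha_i=\frac12(\gamma_j+\gamma_k-\gamma_i)$ and the even root $\alpha_4=\gamma_4$. They span a lattice $Q$ and a monoid $Q_+$, which defines the order $\le$.

The positive even roots $\Phi_0^+$ are the positive coroots of $G$. The positive odd roots $\Phi_1^+$ are the eight vectors $\frac12(\pm1,\pm1,\pm1,\pm1)$ in $Q_+$. Their half-sums, and the difference of these, are
$$\rho_0=\tfrac12(5,3,1,1),\qquad\rho_1=\tfrac12(3,1,1,1),\qquad\rho=\rho_0-\rho_1=(1,1,0,0).$$
The coweight $\rho$ is dominant and central in $L$. Let $d$ be the sum of the positive roots of $G$. Then $d(\alpha_i)=1$ for $i\le3$, and $d(\alpha_4)=2$.

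The flag variety of $L$ is $(\mathbb P^1)^3$. Choose a point $(e_1,e_2,e_3)$ with distinct coordinates. Its stabilizer and the radical opposite to $U$ generate a Borel subgroup $B^-=TN^-$, with $T\subset L$. We have $H\cap B^-=1$, and $HB^-$ is open. The minimal parabolics $P_i\supset B^-$ satisfy the following.

**(P)** For $i\le3$, $H\cap P_i$ contains the torus $T_i\subset PGL_2$ fixing $e_j$ and $e_k$. The group $H\cap P_4$ contains the root subgroup of $l_4$, and $\chi^0$ is nonzero on it.

For the last claim, identify $U/[U,U]$ with $\mathbb C^2\otimes\mathbb C^2$. Then $\chi^0$ is the symplectic form, and the root subgroup is the line $e_1\otimes e_2$.

Put $\mathsf O^\lambda=H(K)t^\lambda$ and $S^\mu=N^-(K)t^\mu$ in $\mathrm{Gr}_G$. Call an orbit *relevant* if it carries a nonzero twisted $(H(K),\chi)$-equivariant D-module.

**Lemma 1.** *(a) The $H(K)$-orbits are the $\mathsf O^\lambda$ with $l_1,l_2,l_3\ge0$ at $\lambda$. The stabilizers are connected. They are pro-unipotent if all three numbers are positive.*

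*(b) The character $\chi$ is trivial on the stabilizer if and only if $\lambda\in X^+$.*

*(c) The orbit is relevant if and only if $\lambda\in X^+$ and*
$$l_i(\lambda)=0\ \Longrightarrow\ (\lambda,\alpha_j)=0\qquad(i\ne j,\ \ i,j\le3).\tag{$*$}$$

*Proof.* (a) By the Iwasawa decomposition, we must classify $PGL_2(K)$-orbits on $\mathrm{Gr}_L$. A point of $\mathrm{Gr}_L$ is determined by three vertices of the Bruhat–Tits tree and the invariant integer $\lambda_1+\lambda_2$. For $t^\lambda$, the $i$-th vertex lies at distance $l_i(\lambda)$ from the base vertex, on the ray towards $e_i$.

Any three vertices span a tripod. Since $PGL_2(K)$ is 3-transitive on ends, tripods are classified by their leg lengths. The stabilizer of our tripod fixes its centre, so it lies in $PGL_2(O)$. It is an extension of $\mathrm{Stab}_{PGL_2}(e_i:l_i(\lambda)>0)$ by a pro-unipotent group. The stabilizer in $U(K)$ is $t^\lambda U(O)t^{-\lambda}$.

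(b) Every root in $U/[U,U]$ takes a value at least $l_4(\lambda)$ on $\lambda$. By (P), $\chi$ kills $t^\lambda U(O)t^{-\lambda}$ exactly when $l_4(\lambda)\ge0$.

(c) As $\kappa$ is irrational, the additional condition is that a maximal torus of the stabilizer acts trivially on the fibre of $\mathcal L$. If no leg has length zero, this torus is trivial. If $l_i(\lambda)=0$, it is $T_i$. Its cocharacter is conjugate to $\pm\alpha_j$ under $P_i\cap L$, which fixes $t^\lambda$. So it acts with weight $\pm16(\lambda,\alpha_j)$. ∎

For a dominant character $\varpi$, let $V_\varpi$ be the irreducible $G$-module and $\eta_\varpi\in V_\varpi^*$ an $N^-$-invariant covector. Let $\Lambda$ be the set of characters that are nonnegative on $Q_+$.

The module $V_\varpi$ has a nonzero $H$-invariant vector $\xi_\varpi$ exactly when $\varpi\in\Lambda$. This is the Clebsch–Gordan rule for the $L$-module $V_\varpi^U$: its triangle inequalities read $\langle\varpi,\alpha_i\rangle\ge0$ for $i\le 3$. Since $B^-H$ is dense, we can normalize $\langle\eta_\varpi,\xi_\varpi\rangle=1$. Let $\mathcal X$ be the affine closure of the quasi-affine variety $G/H$.

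**Lemma 2.** *(a) If $\mathsf O^\lambda$ meets $S^\mu$, or contains $\mathsf O^\mu$ in its closure, then $\mu\le\lambda$.*

*(b) Fix $\mu$. Bounds on the poles of the vectors $g^{-1}\xi_\varpi$ and $t^{-\langle\varpi,\mu\rangle}g^{-1}\eta_\varpi$ give a bound on the poles of $g\in G(K)$. In particular, $\mathsf O^\lambda\cap S^\mu$ has finite type.*

*(c) The set $\mathsf O^0\cap S^{-\alpha_i}$ is nonempty for $1\le i\le4$.*

*Proof.* (a) The pole order of $g^{-1}\xi_\varpi$ is semicontinuous and $H(K)$-invariant. On $\mathsf O^\lambda$ it equals $\langle\varpi,\lambda\rangle$. On $S^\mu$ it is at least $\langle\varpi,\mu\rangle$, as one sees by pairing with $\eta_\varpi$. Comparing connected components gives $\lambda-\mu\in Q$, since $Q$ contains the coroots and the cocharacters of the diagonal $PGL_2$.

(b) By Lie–Kolchin, some nonzero $B^-$-eigenfunction on $\mathcal X$ vanishes outside the open $B^-$-orbit. We may take its weight to be regular. The corresponding pairing $\langle\eta_\varpi,\xi_\varpi\rangle$ is a function on $\mathcal X\times\overline{G/N^-}$ whose nonvanishing locus is the open orbit $G\times T$. So the matrix entries of $g$ are polynomials in the given vectors, divided by a power of this pairing. Here the pairing equals $t^{-\langle\varpi,\mu\rangle}$.

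(c) For $i\le3$, take the neighbour of the base vertex in the direction $e_i$, viewed in $\mathrm{Gr}_{PGL_2}\subset\mathsf O^0$. It is one step closer to $e_i$ and one step further from $e_j$ and $e_k$, so it lies in $S^{-\alpha_i}$. For $i=4$, take the element $t^{-1}$ of the root subgroup of $l_4$. ∎

## 3. Two Euler characteristic computations

For a variety $Y$ with a function $\varphi$, put
$$\mathrm{Eu}(Y,\varphi)=\mathrm{Eu}(Y)-\mathrm{Eu}(\varphi^{-1}(a)),\qquad a\in\mathbb C\text{ generic}.$$
Pushing forward to $\mathbb A^1$ shows that this is the Euler characteristic of $H_c^\bullet(Y,e^\varphi\otimes\mathcal E)$ for *every* regular rank-one local system $\mathcal E$. So the twisting plays no role in this section.

The invariant is additive. It is unchanged on passing to the fixed points of a $\mathbb G_m$-action preserving $\varphi$. It vanishes if all fibres of $\varphi$ are isomorphic. Finally, suppose that the fibre of a map $Y\to Z$ over each $z$, with its function, is isomorphic to $(Y',\varphi'+\psi(z))$. Fubini's theorem for Euler characteristics then gives
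$$\mathrm{Eu}(Y,\varphi)=\mathrm{Eu}(Y',\varphi')\,\mathrm{Eu}(Z,\psi).\tag{1}$$

For $\lambda\in X^+$, Lemma 1(b) lets us define $\varphi_\lambda(ht^\lambda)=\chi(h)$ on $\mathsf O^\lambda$. Put
$$J_\lambda=\sum_{\mu\le\lambda}(-1)^{d(\lambda-\mu)}\,\mathrm{Eu}(\mathsf O^\lambda\cap S^\mu,\varphi_\lambda)\,e^\mu .$$

**Lemma 3.** *The coefficient of $e^\lambda$ in $J_\lambda$ is $1$. If $\lambda\in\rho_1+X^+$, then*
$$J_\lambda=\sum_{w\in W}\operatorname{sgn}(w)\,e^{w(\lambda+\rho)-\rho}.$$

*Proof.* Put $\nu=\lambda+\rho$ and translate by $t^\rho$. The variety becomes $\mathsf O^\nu\cap S^{\mu+\rho}$, and $\chi$ becomes the constant term of $\chi^0$. Both are invariant under loop rotation, so we may pass to fixed points. The fixed locus in $S^{\mu+\rho}$ is $N^-t^{\mu+\rho}$. For $\mu=\lambda$ it is the single point $t^\nu$. This proves the first claim.

Now let $\lambda\in\rho_1+X^+$, so that $\nu$ is regular. The rotation-fixed subtree is a union of rays from the base vertex, indexed by $\mathbb P^1(\mathbb C)$. A tripod in it with three nonzero legs must be centred at the base vertex, with legs on distinct rays. It is therefore a $PGL_2(\mathbb C)$-translate of the standard tripod. The fixed locus in $U(K)t^\nu$ is $Ut^\nu$. Hence the fixed locus in $\mathsf O^\nu$ is the open orbit $Ht^\nu\cong H$ in $Gt^\nu=G/B^-$.

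Thus $J_\lambda=\sum_w c_we^{w\nu-\rho}$, where $c_w=\mathrm{Eu}(H\cap N^-wB^-,\chi^0)$ and $c_1=1$. We have
$$c_w+c_{ws_i}=\mathrm{Eu}(H\cap N^-wP_i,\chi^0).$$
The group $H\cap P_i$ acts freely on this variety by right multiplication. By (P), it contains either a torus preserving $\chi^0$ or an additive group translating $\chi^0$. In both cases $c_w+c_{ws_i}=0$. ∎

The next lemma is a numerical form of the Casselman–Shalika argument. A related statement for sheaves at $\kappa=0$ appears in [FTY].

**Lemma 4.** *For every $\lambda\in X^+$, the series $J_\lambda/J_0$ lies in $\mathbb Z[X]^W$.*

*Proof.* Put $m_\lambda=\sum_{\nu\in W\lambda}e^\nu$. Let $Z$ be the variety of pairs $(y,x)\in\mathsf O^0\times S^\mu$ in relative position $\lambda$, with the function $\varphi_0(y)$. We compute $\mathrm{Eu}(Z,\varphi_0)$ in two ways.

First project to $y$. Over $y\in S^{\mu-\nu}$ the fibre is $G(O)t^\lambda\cap S^\nu$. Counting $T$-fixed points, its Euler characteristic is $1$ if $\nu\in W\lambda$ and $0$ otherwise. So $(-1)^{d(\lambda-\mu)}\mathrm{Eu}(Z,\varphi_0)$ is the coefficient of $e^\mu$ in $J_0m_\lambda$.

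Next project to $x$. Let $Z_\nu$ be the set of $y\in\mathsf O^0$ such that $(y,t^\nu)$ has relative position $\lambda$. Over $x=ht^\nu$ the fibre is $(Z_\nu,\varphi_0+\chi(h))$. The pole orders in Lemma 2(a) show that $Z_\nu$ is empty unless $\nu\le\lambda$. If $\nu\notin X^+$, the stabilizer of $t^\nu$ translates $\varphi_0$ by arbitrary constants, so this orbit contributes zero. By (1),
$$J_0m_\lambda=\sum_{\nu\in X^+,\ \nu\le\lambda}n_\nu J_\nu,\qquad n_\nu=(-1)^{d(\lambda-\nu)}\mathrm{Eu}(Z_\nu,\varphi_0).$$
The sum is finite. Comparing coefficients of $e^\lambda$ gives $n_\lambda=1$. Now induct on $\lambda$. ∎

## 4. The zastava functor

### The global model

We work on $\mathbb P^1$, with marked points $c\in\mathbb A^n$. As usual, everything is twisted by the $T$-bundle $\omega^\rho$, which makes $\chi$ independent of the coordinate. On $\mathbb A^1$ we trivialize $\omega$ by $dt$.

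Let $\mathcal M_n$ classify $c$, a $G$-bundle, and a section of the associated $\mathcal X$-bundle on $\mathbb P^1\setminus c$ that lies generically in $G/H$. Where the section lies in $G/H$, it is an $H$-reduction, and one can reglue the bundle by $H(K)$. The *global Gaiotto category* consists of the twisted D-modules that are $\chi$-equivariant for these regluings.

**Input A** (local–global comparison; [G2], in the general form of [TY, §§4.4–4.5 and §5]). *Pullback along $\pi:\mathrm{Gr}_{G,c}\to\mathcal M_n$ identifies the global Gaiotto category with the category of twisted $(H(K),\chi)$-equivariant D-modules. This holds in families of marked points and on each stratum.*

We use this to regard $\mathcal C$ as a category of D-modules on the fibre $\mathcal M$ of $\mathcal M_1$ at $0$, with the perverse $t$-structure. It also defines external products over distinct marked points.

At an unmarked point, the section has a type $\nu$ with $\langle\Lambda,\nu\rangle\le0$. Such a $\nu$ is dominant only if $\nu=0$. By Lemma 1(b), stalks and costalks therefore vanish outside the smooth strata $\mathcal M_\lambda$ on which the type is $\lambda$ at $0$ and zero elsewhere.

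For relevant $\lambda$, let $\Delta_\lambda$, $\nabla_\lambda$ and $\mathrm{IC}_\lambda$ be the $!$-, $*$- and intermediate extensions of the rank-one object on $\mathcal M_\lambda$. The $\mathrm{IC}_\lambda$ are the simple objects, and the $\Delta_\lambda$ span the Grothendieck group. Put $\mathbf 1=\mathrm{IC}_0=\Delta_0$.

Write $i_\mu^*$ and $i_\mu^!$ for the stalk and costalk at $t^\mu$, shifted so that those of $\mathrm{IC}_\mu$ lie in degree $0$. They vanish if $\mu$ is irrelevant. Since stabilizers are connected, for $\mathcal F\in\mathcal C^\heartsuit$ we have
$$H^0i_\mu^!\mathcal F=\mathrm{Hom}(\Delta_\mu,\mathcal F),\qquad(H^0i_\mu^*\mathcal F)^*=\mathrm{Hom}(\mathcal F,\nabla_\mu).\tag{2}$$

### Zastava spaces

Let $\mathcal B$ be the open part of Drinfeld's compactification $\overline{\mathrm{Bun}}_{B^-}$ with no defect at $\infty$. Let $j:\mathrm{Bun}_{B^-}\to\mathcal B$ be the inclusion. Let $\bar Y_n\subset\mathcal M_n\times_{\mathrm{Bun}_G}\mathcal B$ be the open locus where the two reductions are nondegenerate and transverse at $\infty$.

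Transverse reductions trivialize the bundle generically. So a point of $\bar Y_n$ consists of $c$, an $X$-valued divisor $D=\sum\mu_xx$ on $\mathbb A^1$, and points $g_x\in\mathrm{Gr}_G$ such that

- $(t-x)^{-\langle\varpi,\mu_x\rangle}g_x^{-1}\eta_\varpi$ is regular for all $x$;
- $g_x^{-1}\xi_\varpi$ is regular for $x\notin c$.

Let $Y_n$ be the open part where $g_x\in S^{\mu_x}$ for all $x$. Write $p$ for its map to $\mathcal M_n$, and $v$ for its map to the space of pairs $(c,D)$.

The conditions are local on the curve, so both spaces factorize over disjoint supports. Fix $\deg D$ and bound the poles at $c$. Then $\bar Y_n$ is closed in a Beilinson–Drinfeld Grassmannian, and has finite type by Lemma 2(b). It is therefore proper over the space of divisors. The map $v$ is affine, because $Y_n$ is closed in the ind-affine Grassmannian of $N^-$ twisted by $D$.

Filtering the adjoint bundle identifies $\mathcal L$ on $\mathrm{Bun}_{B^-}$ with the pullback of its restriction $\mathcal L_T$ to $\mathrm{Bun}_T$. This identification defines a rank-one twisted D-module $\mathcal K$ on $\mathrm{Bun}_{B^-}$. On divisors, $\mathcal L_T$ is factorizable with form $16(\cdot,\cdot)$. Our twisting thus corresponds to the braided category $\mathcal V$ of $X$-graded superspaces, with braiding $q^{(\mu,\nu)}$ times the super flip.

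Define
$$F(\mathcal F)=v_!\,p^\bullet\mathcal F .$$
Here $p^\bullet$ is $p^!$ shifted by minus the relative dimension of $\mathrm{Bun}_{B^-}$ over $\mathrm{Bun}_G$, with parity changed by $d(\deg D)$.

The functor $p^\bullet$ carries external products to external products over disjoint supports. To see this, add the support of $D$ to the marked points, so that $p$ factors through $\pi$. By Input A, an equivariant sheaf supported where the section has no poles outside $c$ is determined by its restriction to $\mathrm{Gr}_{G,c}$. The two sheaves being compared have the same restriction. In particular, $\Omega=F(\mathbf 1)$ is a factorization algebra, and every $F(\mathcal F)$ is a factorization module over it.

Let $Y^\circ\subset Y_0$ be the preimage of $\mathrm{Bun}_H$. On it, $p^\bullet\mathbf 1$ has rank one.

**Lemma 5.** *(a) $j_!\mathcal K=j_*\mathcal K$.*

*(b) Every point of $\bar Y_n$ has a smooth neighbourhood with a smooth map to $\mathcal B\times\mathcal M_n$, preserving $c$ and the strata, under which $p^\bullet\mathcal F$ corresponds to $\mathcal K\boxtimes\mathcal F$. This holds functorially in $\mathcal F$, with perverse normalizations, up to a rank-one local system.*

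*Proof* (after [G1]). Regluing by $N^-(K)$ at $\infty$ preserves $j$ and $\mathcal K$. It is transitive on the points of $\mathcal B$ with given $T$-bundle and defect, because unipotent bundles on $\mathbb A^1$ are trivial.

(a) Each boundary orbit contains a split bundle. Its automorphism torus $T$ acts on $\mathcal L\otimes\mathcal L_T^{-1}$ by $\pm16(\theta,\cdot)$, where $\theta\ne0$ is the total defect. As $\kappa$ is irrational, the stalk of $j_*\mathcal K$ vanishes there. It therefore vanishes on the whole orbit.

(b) Call a point *ample* if its saturated $B^-$-bundle satisfies $H^1(\mathbb P^1,\mathfrak g/\mathfrak b^-)=0$. At such a point $\mathfrak n^-(K)$ surjects onto $H^1(\mathbb P^1,\mathfrak g)$, since $H^1(\mathbb P^1,\mathcal O)=0$.

Take a sufficiently large smooth piece $h_1,h_2:\mathcal H\rightrightarrows\mathcal B$ of the regluing groupoid. The map $\mathcal H\to\mathcal B\times\mathrm{Bun}_G$, given by $h_1$ and the $G$-bundle of $h_2$, is then smooth at the unit over our point. Its base change to $\mathcal M_n$ proves (b) at ample points, because $h_1^*\mathcal K\cong h_2^*\mathcal K$. In particular, the degree $-\alpha$ part of $Y^\circ$ is smooth at ample points. Its dimension there is $d(\alpha)$, by Riemann–Roch.

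For an arbitrary point, add a point of $Y^\circ$ with disjoint support and degree $-2m\rho_0$. One exists by Lemma 2(c) and factorization. For $m\gg0$, both the added point and the sum are ample. Addition is étale and pulls $p^\bullet\mathcal F$ back to $p^\bullet\mathcal F\boxtimes p^\bullet\mathbf 1$. This reduces (b) to the ample case. ∎

It follows that $p^\bullet$ is $t$-exact and compatible with stalks and costalks. Also, $p^\bullet\mathcal F$ extends cleanly to $\bar Y_n$, so $F=v_*p^\bullet$. Since $v$ is affine, Artin vanishing shows that **$F$ is $t$-exact**. The same reduction shows that $Y^\circ$ has pure dimension $d(\alpha)$ in degree $-\alpha$.

By Lemma 2(a), $F(\Delta_\lambda)$ is supported on divisors $\lambda\cdot0-\sum\alpha_iD_i$ with all $D_i$ effective. By base change, its stalk at $\mu\cdot0$ is a shift of
$$H_c^\bullet(\mathsf O^\lambda\cap S^\mu,\ e^{\varphi_\lambda}\otimes\mathcal E).$$
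Here $\mathcal E$ is the Kummer system comparing the two equivariant trivializations of $\mathcal L$. The shift is $d(\lambda-\mu)$ plus a constant, which is zero for $\lambda=0$. Hence
$$\sum_\mu\mathrm{Eu}\big(F(\Delta_\lambda)_{\mu\cdot0}\big)\,e^\mu=\pm J_\lambda,\qquad\text{with sign }+\text{ for }\lambda=0.\tag{3}$$

Exponentials can be removed in the usual way, by the Kirillov model [GL, Appendix A]. The group $\rho(\mathbb G_m)$ rescales $\chi$ and commutes with our constructions. The translates of a sheaf form a family over $\mathbb G_m$ whose Fourier transform is regular, as one checks on each stratum. Thus $F(\mathcal F)$ is regular holonomic, and we may use the classical topology in the variable $c$.

**Lemma 6.** *For $\mu\in X^+$, the stalk and costalk of $F(\mathcal F)$ at $\mu\cdot0$ are $i_\mu^*\mathcal F$ and $i_\mu^!\mathcal F$.*

*Proof.* Choose $\lambda\in\mu+Q$ large enough that the degree $\mu$ part of $F(\mathcal F)$ lives on the affine space $E$ of divisors $\lambda\cdot0-\sum\alpha_iD_i$ of degree $\mu$. Let $Y'$ be the affine zastava space over $E$, with a sufficiently large bound on the pole at $0$.

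A point of $Y'$ is a coset in $B^-(\mathbb C(t))/B^-(\mathbb C[t])$. It has a unique representative $t^\mu b(t)$ with $b(\infty)=1$. The coefficients of the expansion of $b$ in $t^{-1}$ generate $\mathbb C[Y']$. Indeed, the equations of the $D_i$ and the numerators of the entries of $b$ are polynomials in them.

Taking the twist $\omega^\rho$ into account, dilation of $\mathbb A^1$ by $s$ acts by
$$b(t)\mapsto\mathrm{Ad}(s^{-\mu-\rho})\,b(t/s).$$
A coefficient of $t^{-m}$ of weight $-a$ is scaled by $s^{m+\langle a,\mu+\rho\rangle}$. Here $m\ge1$ and $a$ is a sum of positive roots, so the exponent is positive. Thus $Y'$ contracts to $t^\mu$, while $E$ contracts to $\mu\cdot0$.

Dilation preserves $\chi$ and every orbit, so $p^\bullet\mathcal F$ is monodromic. The contraction principle says that its costalk and stalk at the centre are $H_c^\bullet$ and $H^\bullet$, respectively. Applying it to $E$ and to $Y'$ gives
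$$i^!_{\mu\cdot0}F(\mathcal F)=H_c^\bullet(E,v_!p^\bullet\mathcal F)=H_c^\bullet(Y',p^\bullet\mathcal F)=i^!_{t^\mu}p^\bullet\mathcal F .$$
For stalks, use $v_*$ and $H^\bullet$. Lemma 5 now gives the claim up to a shift independent of $\mathcal F$. For $\mathcal F=\mathrm{IC}_\mu$ we can take $E$ to be a point, so $t$-exactness shows that the shift is zero. ∎

## 5. Identifying the algebra and the simple objects

Write $\operatorname{ch}$ for the ordinary character, ignoring parity.

**Input B** ([KS, §3.3], applied to $\mathcal V$). *Twisted perverse factorization algebras on $(-Q_+)$-valued divisors on $\mathbb A^1$, smooth along the diagonal strata, are equivalent to connected $(-Q_+)$-graded Hopf algebras $A$ in $\mathcal V$ with finite-dimensional components. The stalk at $\mu\cdot0$ is $\mathrm{Tor}^A_\bullet(\mathbb C,\mathbb C)_\mu$, with $\mathrm{Tor}_i$ in degree $-i$.*

**Input C** (structure of $\mathbf U$ for $q$ not a root of unity; [Y], [AA, §5.5]). *The algebra $\mathbf U^-$ is the Nichols algebra in $\mathcal V$ on generators $f_i$ of degree $-\alpha_i$, odd for $i\le3$ and even for $i=4$. The algebra $\mathbf U$ is its double, and*
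$$\operatorname{ch}\mathbf U^-=\prod_{\gamma\in\Phi_1^+}(1+e^{-\gamma})\Big/\prod_{\gamma\in\Phi_0^+}(1-e^{-\gamma}).$$

Let $\mathscr O$ be the category of $X$-graded $\mathbf U$-modules with finite-dimensional weight spaces and weights bounded above by a finite set.

**Input D** (Bezrukavnikov–Finkelberg–Schechtman and Lurie; [BFS], [GL, §29]). *Perverse factorization modules at $0$, with bounded poles, over the factorization algebra of $\mathbf U^-$ form the category $\mathscr O$. The stalk and costalk of $V$ at $\mu\cdot0$ are $\mathrm{Tor}_\bullet^{\mathbf U^-}(\mathbb C,V)_\mu$ and $\mathrm{Ext}^\bullet_{\mathbf U^+}(\mathbb C,V)_\mu$. Fusion, with its associativity and braiding, corresponds to the tensor product.*

Input D is a formal Koszul duality statement about a Hopf algebra and its double. It is used in the super setting in the same way in [BFT, TY, FTY].

The algebra $\Omega$ is perverse. It is smooth along the diagonal strata by factorization and translation invariance. Let $A$ be its Hopf algebra. By (3) and the bar resolution,
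$$\operatorname{ch}A=1/J_0 .$$

**Proposition 7.** $A\cong\mathbf U^-$.

*Proof.* Lemma 3 and the Weyl denominator formula give
$$\Theta:=J_{\rho_1}/J_0=e^{\rho_1}\prod_{\gamma\in\Phi_0^+}(1-e^{-\gamma})\cdot\operatorname{ch}A .$$
All exponents of $\Theta$ are $\le\rho_1$. By Lemma 4, $\Theta$ is a $W$-invariant Laurent polynomial.

We first check that each $A_{-\alpha_i}$ is nonzero. For $i\le3$, the degree $-\alpha_i$ part of $Y^\circ$ is a curve, and it maps to $\mathbb A^1$ equivariantly for translations. So its fibre $\mathsf O^0\cap S^{-\alpha_i}$ is finite. It is nonempty by Lemma 2(c), and its cardinality is $\dim A_{-\alpha_i}$. For $i=4$, the reflection $s_4$ sends $\rho_1-\alpha_4$ to $\rho_1+\alpha_4$. So the coefficient $\dim A_{-\alpha_4}-1$ of $e^{\rho_1-\alpha_4}$ in $\Theta$ vanishes.

Choose a nonzero element of each $A_{-\alpha_i}$. It is primitive, and has parity $d(\alpha_i)$ by construction. These four elements generate a Hopf subalgebra $A'\subset A$. By the defining property of Nichols algebras, $A'$ surjects onto $\mathbf U^-$.

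A connected graded Hopf algebra in $\mathcal V$ is free over any graded Hopf subalgebra. Here is the Milnor–Moore argument for $A'\subset A$. Lift a homogeneous basis $\bar a_r$ of $\bar A=A/AA'_+$ to elements $a_r$, which generate $A$ as a right $A'$-module. Given a relation $\sum a_rb_r=0$, apply the coproduct and project the first factor to $\bar A$. The part of maximal degree in that factor is $\sum\bar a_r\otimes b_r$, summed over the $a_r$ of maximal degree with $b_r\ne0$. It must vanish, so the relation is trivial.

Apply this to $A'\subset A$ and to the graded duals $(\mathbf U^-)^*\subset(A')^*$. We obtain $\operatorname{ch}A=R\cdot\operatorname{ch}\mathbf U^-$, where $R$ has nonnegative coefficients and constant term $1$. Therefore
$$\Theta=e^{\rho_1}\prod_{\gamma\in\Phi_1^+}(1+e^{-\gamma})\cdot R .$$
If $R$ contained $e^{-\alpha}$ with $\alpha>0$, then $\Theta$ would contain $e^{-\rho_1-\alpha}$. Since $-1\in W$, it would contain $e^{\rho_1+\alpha}$, which is impossible. So $R=1$ and $A=A'=\mathbf U^-$. ∎

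By Input D, we now have an exact functor $F:\mathcal C^\heartsuit\to\mathscr O$. Let $M_\mu$ and $M_\mu^\vee$ be the Verma and dual Verma modules. For $\mu\in X^+$, Lemma 6 and (2) give
$$\mathrm{Hom}(M_\mu,F\mathcal F)\cong\mathrm{Hom}(\Delta_\mu,\mathcal F),\qquad\mathrm{Hom}(F\mathcal F,M_\mu^\vee)\cong\mathrm{Hom}(\mathcal F,\nabla_\mu).\tag{4}$$
The right sides are read as zero if $\mu$ is irrelevant.

**Proposition 8.** *The functor $F$ takes values in $\mathrm{Rep}$. It sends $\mathrm{IC}_\lambda$ to the simple module $L_\lambda$ of highest weight $\lambda$. Every simple object of $\mathrm{Rep}$ arises in this way.*

*Proof.* By (3) and Input D, the virtual character of $F(\Delta_\lambda)$ is $\pm J_\lambda/J_0$. This is a Laurent polynomial by Lemma 4. The $\Delta_\lambda$ span the Grothendieck group, so every $F(\mathcal F)$ is finite-dimensional.

The set of weights of a finite-dimensional module is $W$-stable, because each $\gamma_i$ is the root of a quantum $\mathfrak{sl}_2$ in $\mathbf U$. For $i\le3$, this lies in the quantum $\mathfrak{sl}(2|1)$ attached to $\alpha_j$ and $\alpha_k$. In particular, highest weights of simple objects are dominant.

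So (4) detects all simple submodules and quotients of $V=F(\mathrm{IC}_\lambda)$. It shows that the socle and head of $V$ are both $L_\lambda$. All weights of $V$ are $\le\lambda$, so (4) also gives $\dim V_\lambda=1$. Hence $V$ is simple.

Conversely, let $L_\lambda$ be finite-dimensional. Suppose that $l_i(\lambda)=0$ and $(\lambda,\alpha_j)\ne0$. Then $f_j$ does not kill the highest vector, so $\lambda-\alpha_j$ is a weight. Hence so is $s_i(\lambda-\alpha_j)=\lambda+\alpha_k$, a contradiction. Thus $(*)$ holds and $\lambda$ is relevant. ∎

**Proposition 9.** *The functor $F:\mathcal C^\heartsuit\to\mathrm{Rep}$ is fully faithful, and its image is closed under subquotients.*

*Proof.* We first show that $F$ is injective on $\mathrm{Ext}^1$ between simple objects. Suppose that
$$0\to\mathrm{IC}_\lambda\to\mathcal F\to\mathrm{IC}_\mu\to0$$
splits after applying $F$.

- If $\lambda=\mu$, then $\mathcal F$ is the intermediate extension of its restriction to $\mathcal M_\lambda$. That restriction splits because the stabilizer is connected.
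- If $\lambda\not\le\mu$, then (4) gives a nonzero map $H^0\Delta_\mu\to\mathcal F$. Its image does not contain $\mathrm{IC}_\lambda$, by Lemma 2(a). So the sequence splits.
- If $\mu\not\le\lambda$, argue dually with $\nabla_\lambda$.

By Proposition 8, $F$ is bijective on $\mathrm{Hom}$ between simple objects. The five lemma and induction on length show that it is bijective on $\mathrm{Hom}$ and injective on $\mathrm{Ext}^1$ for all pairs of objects.

A simple submodule of $F(\mathcal F)$ therefore comes from a simple subobject of $\mathcal F$. Dividing by it and inducting gives the same for every submodule. ∎

## 6. Fusion and the end of the proof

### Fusion

Given $\mathcal F_1,\dots,\mathcal F_n\in\mathcal C$, restrict their external product to the real cone $c_1<\dots<c_n$. Take the $*$-extension to the closed cone and restrict to $c=0$. This preserves equivariance and bounds on poles, so it gives an object of $\mathcal C$.

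For $n=2$ this is the nearby-cycles product $\mathcal F_1\star\mathcal F_2$, and a half-turn gives the braiding. The unit is $\mathbf 1$, since $\mathcal F\boxtimes\mathbf 1$ is constant in the second point. Restricting first to a face of the cone gives maps from the $n$-fold product to each bracketed product, compatible with further bracketing. If these maps are invertible, they define an associator satisfying the pentagon axiom.

By factorization, Lemma 5(b) and proper base change, $F$ commutes with all these operations and maps. For factorization modules, the maps are invertible and $\star$ is $\otimes$, by Input D.

Now $F$ is $t$-exact and kills no simple object, so it is conservative. The maps are therefore invertible for objects of $\mathcal C^\heartsuit$, and by dévissage for all objects of $\mathcal C$. So $\mathcal C$ is monoidal and $\star$ is $t$-exact. The hexagon axioms hold in $\mathcal C^\heartsuit$ because $F$ is faithful. Thus $F:\mathcal C^\heartsuit\to\mathrm{Rep}$ is braided monoidal.

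### A typical object

Put $\tau=\frac12(7,1,1,1)\in\rho_1+X^+$ and $\mathcal P=\mathrm{IC}_\tau$. For an odd root $\gamma$, we have $4(\tau+\rho,\gamma)=\pm9\pm3\pm1\pm3\ne0$.

**Lemma 10.** *The module $L_\tau$ is projective in $\mathrm{Rep}$. Moreover, $\mathrm{Hom}_{\mathcal C}(\mathcal P,\mathcal F[m])=0$ for $\mathcal F\in\mathcal C^\heartsuit$ and $m>0$.*

*Proof.* For $V\in\mathrm{Rep}$, the partial quantum trace over $V$ of the double braiding is an endomorphism of the identity functor of $\mathscr O$. By triangularity of the $R$-matrix, it acts on a highest weight module of weight $\mu$ by the supercharacter of $V$ evaluated at $e^\nu\mapsto q^{2(\nu,\mu+\rho)}$. This is Drinfeld's construction of central elements.

By Lemma 3, the virtual characters $J_\lambda/J_0$ with $\lambda\in\rho_1+X^+$ span $\Theta\cdot\mathbb Z[X]^W$. Passing to supercharacters substitutes $(-1)^{d(\nu)}e^\nu$ for $e^\nu$, up to a sign on each simple module. So every $f\in\mathbb Z[X]^W$ gives a central operator $z$ with eigenvalues
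$$z(\mu)=\Big(f\cdot e^{\rho_1}\prod_{\gamma\in\Phi_1^+}(1-e^{-\gamma})\Big)\big(q^{2(\mu+\rho)}\big).$$
For $f=1$, this is nonzero at $\tau$. Suppose that all these operators take the same value at $\tau$ and at $\mu\in X^+$. Then all $W$-invariant functions agree at $q^{2(\mu+\rho)}$ and $q^{2(\tau+\rho)}$. Since $\kappa$ is irrational, $\mu+\rho\in W(\tau+\rho)$. Both are dominant, so $\mu=\tau$.

Hence $L_\tau$ has no extensions with other simple modules. A self-extension splits, because any lift of the highest vector of weight $\tau$ is singular. So $L_\tau$ is projective.

A central operator $z$ acts on $\mathrm{Tor}_\bullet^{\mathbf U^-}(\mathbb C,V)_\mu$ and $\mathrm{Ext}^\bullet_{\mathbf U^+}(\mathbb C,V)_\mu$ by $z(\mu)$. This is the Casselman–Osborne lemma. It is clear in degree $0$, and follows in general by dimension shifting with modules induced or coinduced from Borel subalgebras. Lemma 6 now gives
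$$i_\mu^*\mathcal P=0,\qquad i_\tau^!\mathrm{IC}_\mu=0\qquad(\mu\ne\tau\text{ relevant}).$$
The first equality gives $\mathcal P=\Delta_\tau$. The stabilizer of $t^\tau$ is pro-unipotent, so $R\mathrm{Hom}(\mathcal P,-)=i_\tau^!$. By the second equality, this functor is concentrated in degree $0$ on all simple objects, hence on $\mathcal C^\heartsuit$. ∎

### Proof of the theorem

(a) It remains to prove essential surjectivity. Any $V\in\mathrm{Rep}$ is a quotient of $L_\tau^*\otimes L_\tau\otimes V$. The latter is filtered by the modules $L_\tau^*\otimes L_\tau\otimes S$, where $S$ runs over the composition factors of $V$. These are projective, since $\mathrm{Rep}$ is rigid, so the filtration splits. They lie in the image of $F$, which contains all simple modules and is closed under tensor products. By Proposition 9, $V$ lies in the image too.

(b) By (a), $\mathcal C^\heartsuit$ is rigid, and each of its objects is a quotient of some $\mathcal P\star\mathcal G$ with $\mathcal G\in\mathcal C^\heartsuit$. For $\mathcal F\in\mathcal C^\heartsuit$ and $m>0$, Lemma 10 gives
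$$\mathrm{Hom}_{\mathcal C}(\mathcal P\star\mathcal G,\mathcal F[m])=\mathrm{Hom}_{\mathcal C}(\mathcal P,(\mathcal F\star\mathcal G^\vee)[m])=0 .$$
Resolutions by the objects $\mathcal P\star\mathcal G$ therefore compute $\mathrm{Ext}$ both in $\mathcal C^\heartsuit$ and in $\mathcal C$. So $D^b(\mathcal C^\heartsuit)\to\mathcal C$ is fully faithful. It is essentially surjective because the $t$-structure is bounded.

Finally, $t$-exact dg multifunctors on bounded derived categories, and transformations between them, are determined by their restrictions to the hearts. So fusion on $\mathcal C$, with its associator and braiding, is the one induced from $\mathcal C^\heartsuit\simeq\mathrm{Rep}$. ∎

## References

- [AA] N. Andruskiewitsch, I. Angiono, *On finite dimensional Nichols algebras of diagonal type*, arXiv:1707.08387.
- [BFS] R. Bezrukavnikov, M. Finkelberg, V. Schechtman, *Factorizable sheaves and quantum groups*, Lecture Notes in Math. 1691 (1998).
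- [BFT] A. Braverman, M. Finkelberg, R. Travkin, *Gaiotto conjecture for $\mathrm{Rep}_q(GL(N-1|N))$*, arXiv:2107.02653.
- [BFT2] A. Braverman, M. Finkelberg, R. Travkin, *Orthosymplectic Satake equivalence, II*, arXiv:2207.03115.
- [FTY] M. Finkelberg, R. Travkin, R. Yang, *Gaiotto equivalence for $\mathrm{Rep}_q(F(4))$*, arXiv:2406.05521.
- [G1] D. Gaitsgory, *Twisted Whittaker model and factorizable sheaves*, Selecta Math. 13 (2008).
- [G2] D. Gaitsgory, *The local and global versions of the Whittaker category*, Pure Appl. Math. Q. 16 (2020).
- [GL] D. Gaitsgory, S. Lysenko, *Metaplectic Whittaker category and quantum groups: the "small" FLE*, arXiv:1903.02279.
- [KS] M. Kapranov, V. Schechtman, *Shuffle algebras and perverse sheaves*, arXiv:1904.09325.
- [SW] Y. Sakellaridis, J. Wang, *Intersection complexes and unramified L-factors*, arXiv:2009.03943.
- [TY] R. Travkin, R. Yang, *Twisted Gaiotto equivalence for $GL(M|N)$*, arXiv:2306.09556.
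- [TY2] R. Travkin, R. Yang, *Iwahori Gaiotto conjecture for cotangent type*, arXiv:2610.08243.
- [Y] H. Yamane, *Quantized enveloping algebras associated with simple Lie superalgebras and their universal R-matrices*, Publ. RIMS 30 (1994).
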